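# An entropy proof of the optimal stratification theorem for fractional harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Xiang and Zheng proved sharp volume bounds and rectifiability for the singular strata of stationary fractional harmonic maps into spheres, and deduced a weak-$L^2$ gradient bound. We give a short proof of these results that uses no Reifenberg theorem and no inductive covering. The packing estimate follows by differentiating entropy twice along the heat flow. Rectifiability follows by applying the same estimate to a linearly stretched copy of the set.

## 1. Introduction

### 1.1. The theorems

Let $n,d\ge2$ and $0<s<1$. We write $D_\rho(x)$ for open balls in $\mathbb R^n$ and $D_r(S)=\{x:\operatorname{dist}(x,S)\le r\}$. Points of $\mathbb R^{n+1}_+$ are written $\xi=(y,z)$, and $B^+_\rho(x)$ is the upper half-ball centred at $x\in\mathbb R^n=\partial\mathbb R^{n+1}_+$. With the usual normalizing constants, the fractional energy and the Caffarelli–Silvestre extension are

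$$
\mathcal E_s(u,\Omega)=\frac{\gamma_{n,s}}4\iint_{(\mathbb R^n)^2\setminus(\Omega^c)^2}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,
\qquad
u^e(y,z)=\sigma_{n,s}\int_{\mathbb R^n}\frac{z^{2s}u(x)\,dx}{(|x-y|^2+z^2)^{(n+2s)/2}} .
$$

The space $\widehat H^s(\Omega)$ consists of the $L^2_{\rm loc}$ maps $\mathbb R^n\to\mathbb R^d$ with finite energy in $\Omega$. A map $u:\mathbb R^n\to\mathbb S^{d-1}$ in this space is a *stationary $s$-harmonic map* in $\Omega$ if it is critical for compactly supported variations in both target and domain. It is *minimizing* if it minimizes the energy among compactly supported sphere-valued perturbations. Minimizing maps are stationary.

We use the strata of [HXZ2]. Fix $\gamma_0=\gamma_0(s)$ with $1<\gamma_0<\min\{2,1/(1-s)\}$, and put $u_{x,\rho}(y)=u(x+\rho y)$. A map $\varphi$ is *$k$-symmetric with respect to* a $k$-dimensional subspace $V$ if $\varphi(ty+q)=\varphi(y)$ for all $t>0$ and $q\in V$. The map $u$ is *$(k,\varepsilon)$-symmetric* on $D_\rho(x)\subset\Omega$ if some $k$-symmetric $\varphi\in\widehat H^s(D_1)$ satisfies

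$$
\frac1{|B_1^+|}\int_{B_1^+}|u_{x,\rho}^e-\varphi^e|^{\gamma_0}\le\varepsilon .
$$

Set

$$
S^k_{\varepsilon,r}=\{x\in\Omega:\ u\text{ is not }(k+1,\varepsilon)\text{-symmetric on }D_\rho(x)\text{ for any }r\le\rho<1\},
$$

and let $S^k_\varepsilon=\bigcap_{r>0}S^k_{\varepsilon,r}$ and $S^k=\bigcup_{\varepsilon>0}S^k_\varepsilon$.

By a *tangent map* at $x$ we mean any weak-$*$ limit in $L^\infty$ of maps $u_{x,\rho_i}$ with $\rho_i\to0$. This includes the strong limits considered in [HXZ2]. A set is *$k$-rectifiable* if countably many Lipschitz images of $\mathbb R^k$ cover it up to an $\mathcal H^k$-null set.

**Theorem A.** *Let $u$ be a stationary $s$-harmonic map in $D_{10}$ with $\mathcal E_s(u,D_{10})\le\Lambda$. Let $0\le k\le n$ and $\varepsilon>0$. There is $C=C(n,d,s,\Lambda,\varepsilon)$ such that the following hold.*

1. *For $0<r\le1$,*
$$\operatorname{Vol}\big(D_r(S^k_{\varepsilon})\cap D_1\big)\le\operatorname{Vol}\big(D_r(S^k_{\varepsilon,r})\cap D_1\big)\le Cr^{n-k}.$$
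2. *For $x\in D_1$ and $0<r\le1$, we have $\mathcal H^k(S^k_\varepsilon\cap D_r(x))\le Cr^k$.*
3. *The sets $S^k_\varepsilon$ and $S^k$ are $k$-rectifiable.*
4. *For $\mathcal H^k$-a.e. $x\in S^k$ there is a unique $k$-dimensional subspace $V$ such that every tangent map at $x$ is $k$-symmetric with respect to $V$.*

The regularity scale is $r_u(x)=\max\{0\le r\le1:\ r\sup_{D_r(x)}|\nabla u|\le1\}$.

**Theorem B.** *Let $u$ be as in Theorem A. Assume either that $s>1/2$, or that $s<1/2$ and $u$ is minimizing. Then, for $0<r<1$,*

$$
\operatorname{Vol}\{x\in D_1:|\nabla u|>1/r\}\le\operatorname{Vol}\{x\in D_1:r_u(x)<r\}\le C(n,d,s,\Lambda)\,r^2 .
$$

*In particular, $\nabla u\in L^{2,\infty}(D_1)$.*

### 1.2. Previous results

Millot, Pegon and Schikorra [MPS] proved partial regularity and Hausdorff dimension bounds for these maps. Using the method of Cheeger and Naber [CN], He, Xiang and Zheng [HXZ1] obtained the volume bound with an arbitrarily small loss in the exponent. They removed the loss in [HXZ2]. For $s\ne1/2$, Theorems A and B are Theorems 1.2 and 1.4 of that paper. They treat $s=1/2$ separately, in companion work cited there.

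The proof in [HXZ2] follows Naber and Valtorta [NV1], in the simplified form of [NV2]. It has four parts:

- cone-splitting lemmas at points where the energy is pinched;
- an estimate for Jones' $\beta$-numbers;
- the discrete and rectifiable Reifenberg theorems, quoted from [NV1];
- nested inductions on scales, on generations of bad balls, and on energy.

Alternative or stronger forms of the third part are due to Azzam–Tolsa [AT], Miśkiewicz [Mi] and Edelen–Naber–Valtorta [ENV]. Every earlier proof I know of a sharp bound of this type for all strata uses such a theorem together with an inductive covering.

### 1.3. What is new

The contribution of this paper is the proof, which has three steps.

1. **Packing by entropy (§2).** A single differential inequality replaces the discrete Reifenberg theorem. The resulting estimate has no smallness hypothesis and applies to a whole stratum at once. The cone-splitting lemmas and all three inductions become unnecessary.
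2. **Rectifiability by stretching (§3).** The packing estimate, applied after a linear change of variables, replaces the rectifiable Reifenberg theorem.
3. **Verification of the hypothesis (§4).** The approximating planes are found by minimizing a quadratic polynomial. This is a pointwise version of the $L^2$ subspace approximation of [NV1].

For Theorem A, the only fact about $s$-harmonic maps that we quote is the monotonicity formula. We also use linear estimates for the extension and textbook measure theory. Strong compactness is not needed, so $s=1/2$ requires no separate treatment. Theorem B additionally uses the partial regularity theory of [MPS], as does the original proof. No result of [HXZ1, HXZ2, NV1, NV2] is used.

The entropy identities in §2 are classical [St, Vi]. Conditional variance under Gaussian noise is related to dimension in [WV]. Entropy and Fisher information along the heat flow were recently applied to PDE-constrained measures in [DGPR]. The cone argument in §3 is classical [Ma, Chapters 15–16], and the compactness and pigeonhole steps in §4 and §6 follow [CN].

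## 2. Packing by entropy

In §§2–3 we fix $0\le k<n$. A *plane* is an affine $k$-plane, and $C$ denotes constants depending only on $n$.

### 2.1. An entropy inequality

Let $X$ be a bounded random vector in $\mathbb R^n$, and let $Z$ be an independent standard Gaussian vector. Let $f_t$ be the density of $Y_t=X+\sqrt t\,Z$, and let

$$h(t)=-\int f_t\log f_t$$

be its entropy. The next lemma says that if one can guess from $Y_t$ a plane passing close to $X$, then the entropy is at most that of a $k$-dimensional distribution.

**Lemma 2.1.** *Let $\psi:(0,1)\to[0,\infty)$ be Borel. Suppose that for each $t\in(0,1)$ there is a Borel map $P_t$ from $\mathbb R^n$ to a finite set of planes such that*

$$\mathbb E\operatorname{dist}\big(X,P_t(Y_t)\big)^2\le\psi(t).$$

*Then, for $0<\tau<1$,*

$$
h(\tau)\le h(1)+\frac{n-k}2\,(1+\log\tau)+\int_0^1\frac{\psi(t)}{t^2}\,dt .
$$

*Proof.* Write $f=f_t$ and $g=\log f$, so that $\partial_tf=\frac12\Delta f$ and $\partial_tg=\frac12(\Delta g+|\nabla g|^2)$. Since $X$ is bounded, $f$ and its derivatives have Gaussian decay, while $g$ and its derivatives grow at most polynomially, locally uniformly in $t>0$. We may therefore differentiate under the integral and integrate by parts. This gives $h'=\frac12\int|\nabla g|^2f\ge0$ and

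$$
\begin{aligned}
h''&=\frac12\int\Big(\nabla g\cdot\nabla\Delta g+\nabla g\cdot\nabla|\nabla g|^2+\tfrac12\Delta|\nabla g|^2\Big)f\\
&=\frac12\int\Big(\nabla g\cdot\nabla\Delta g-\tfrac12\Delta|\nabla g|^2\Big)f
=-\frac12\int|\nabla^2g|^2f ,
\end{aligned}
$$

where $|\nabla^2 g|$ is the Hilbert–Schmidt norm.

Next, we have

$$g(y)=-\frac n2\log(2\pi t)-\frac{|y|^2}{2t}+\log\mathbb E\exp\frac{2y\cdot X-|X|^2}{2t}.$$

Differentiating twice in a unit direction $a$ gives

$$
\partial_a^2g(y)=-\frac1t+\frac{\operatorname{Var}(a\cdot X\mid Y_t=y)}{t^2},
\qquad\text{so}\qquad
\big(\partial_a^2g(y)\big)^2\ge\frac1{t^2}-\frac{2\operatorname{Var}(a\cdot X\mid Y_t=y)}{t^3}.
$$

For fixed $y$, sum over an orthonormal basis of the normal space of $P_t(y)$. A variance is at most the mean square deviation from any constant. Hence

$$
|\nabla^2g(y)|^2\ge\frac{n-k}{t^2}-\frac2{t^3}\,\mathbb E\big[\operatorname{dist}(X,P_t(y))^2\mid Y_t=y\big].
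$$

Integrating against $f$, we obtain

$$
h''(t)\le-\frac{n-k}{2t^2}+\frac{\psi(t)}{t^3}.
$$

Insert this in Taylor's formula

$$h(\tau)=h(1)-(1-\tau)h'(1)+\int_\tau^1(t-\tau)h''(t)\,dt .$$

The lemma follows, because $h'(1)\ge0$ and $\int_\tau^1(t-\tau)t^{-2}\,dt\ge-\log\tau-1$. ∎

### 2.2. The packing theorem

The following condition is what the monotonicity formula will provide.

**Definition 2.2.** Let $b>0$ and $0\le r<\ell$. A set $S\subset\mathbb R^n$ is *$b$-flat on $(r,\ell]$* if there exist

- planes $L_{p,\rho}$, for $p\in S$ and $r<\rho\le\ell$, and
- Borel functions $w_x:(0,\infty)\to[0,1]$ with $\int_0^\infty w_x(R)\,\frac{dR}R\le1$, for $x\in S$,

such that

$$
\operatorname{dist}(x,L_{p,\rho})^2\le b^2R^2\Big(\frac R\rho\Big)^n w_x(R)\tag{2.1}
$$

whenever $x,p\in S$, $|x-p|\le\ell$ and $R\ge\max\{\rho,|x-p|\}$.

The plane $L_{p,\rho}$ need not contain $p$, and $b$ need not be small. Flatness passes to subsets, to smaller intervals of scales and to larger $b$. It is preserved by translations, and by dilating the set and the scales together.

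**Theorem 2.3.** *Let $S$ be $b$-flat on $(r,\ell]$, with $b\ge1$ and $\operatorname{diam}S\le\ell$. Suppose that $x_i\in S$ and $r_i\in(r,\ell]$ satisfy*

$$|x_i-x_j|\ge8b\max\{r_i,r_j\}\qquad(i\ne j).$$

*Then $\sum_ir_i^k\le e^{Cb^2}\ell^k$.*

*Proof.* We may assume that the family is finite, that $\ell=1$ and that $0\in S$. Put $M=\sum r_i^k$.

By (2.1) with $x=p=x_i$ and $R=\rho=r_i$, the plane $L_{x_i,r_i}$ passes within $br_i$ of $x_i$. So it contains a closed $k$-dimensional disc $\Delta_i\subset\overline D_{2br_i}(x_i)$ of radius $r_i$ (a point if $k=0$). These discs are disjoint. Let $X$ be uniformly distributed on $\bigcup\Delta_i$ with respect to $\mathcal H^k$.

*Lower bound for the entropy.* Choose $\theta>0$ so that distinct discs are at least $2\theta$ apart. Any point $y$ is at distance less than $\theta$ from at most one disc. Integrating the Gaussian over the whole plane of that disc shows that it contributes at most $CM^{-1}\tau^{-(n-k)/2}$ to $f_\tau(y)$. The other discs together contribute at most $(2\pi\tau)^{-n/2}e^{-\theta^2/(2\tau)}$, which tends to $0$ with $\tau$. Thus, for all sufficiently small $\tau$,

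$$
h(\tau)\ge-\log\sup f_\tau\ge\log M+\frac{n-k}2\log\tau-C.\tag{2.2}
$$

*Upper bound for the entropy.* Write $\rho=\sqrt t<1$. Given $y$, let $x_j$ be the centre nearest to $y$, taking the least index in case of a tie. Set

$$P_t(y)=L_{x_j,\max\{\rho,r_j\}}.$$

Fix values of $X$ and $Z$, with $X\in\Delta_i$, and put $\zeta=1+4|Z|$. Let $x_j$ be the centre chosen for $Y_t$. If $j\ne i$, then

$$
|x_i-x_j|\le2|Y_t-x_i|\le4br_i+2\rho|Z|\le\tfrac12|x_i-x_j|+2\rho|Z| .
$$

Together with the separation hypothesis, this gives

$$\max\{r_i,\ r_j,\ |x_i-x_j|\}\le\zeta\rho.\tag{2.3}$$

If $j=i$ and $\rho\ge r_i$, then (2.3) is obvious. If $j=i$ and $\rho<r_i$, then $X\in P_t(Y_t)$.

When (2.3) holds, apply (2.1) to the point $x_i$ and the plane $P_t(Y_t)$, with $R=\zeta\rho$. Since $|X-x_i|\le2br_i$, we obtain in all cases

$$
\operatorname{dist}\big(X,P_t(Y_t)\big)^2\le2b^2\zeta^{n+2}\rho^2\,w_{x_i}(\zeta\rho)+8b^2r_i^2\,\mathbf 1_{\{\rho\ge r_i/\zeta\}} .
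$$

Let $\psi(t)$ be the expectation of the right side. Neither $i$ nor $\zeta$ depends on $t$. So the integral of the right side against $dt/t^2=2\,d\rho/\rho^3$ is at most $4b^2\zeta^{n+2}+8b^2\zeta^2$. By Tonelli's theorem,

$$\int_0^1\frac{\psi(t)}{t^2}\,dt\le12b^2\,\mathbb E\,\zeta^{n+2}\le Cb^2 .$$

Also $|X|\le3b$. Nonnegativity of the relative entropy with respect to the standard Gaussian therefore gives

$$h(1)\le\tfrac n2\log(2\pi)+\tfrac12\mathbb E|Y_1|^2\le Cb^2 .$$

Lemma 2.1 now yields $h(\tau)\le\frac{n-k}2\log\tau+Cb^2$. Comparing with (2.2), we get $\log M\le Cb^2$. ∎

**Corollary 2.4.** *Let $S$ be $b$-flat on $(r,\ell]$, with $b\ge1$ and $\operatorname{diam}S\le B\ell$. There is $A=A(n,b,B)$ such that:*

(a) *for $r<\rho\le\ell$, the set $S$ is covered by at most $A(\ell/\rho)^k$ balls of radius $8b\rho$;*

(b) *if $r=0$, then $\mathcal H^k(S\cap\overline D_R(x))\le AR^k$ for all $x\in\mathbb R^n$ and $R>0$.*

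*Proof.* Cut $S$ into at most $C(n,B)$ pieces of diameter at most $\ell$. In each piece, apply Theorem 2.3 with $r_i=\rho$ to a maximal $8b\rho$-separated subset. This proves (a).

If $r=0$, letting $\rho\to0$ gives $\mathcal H^k(S)\le C(n,b,B)\ell^k$, which proves (b) for $R\ge\ell/2$. For smaller $R$, apply this bound to $S\cap\overline D_R(x)$, with $2R$ in place of $\ell$ and $B=1$. ∎

## 3. Rectifiability by stretching

**Theorem 3.1.** *Let $F\subset\mathbb R^n$ be compact. Suppose that for every $b>0$ there is $\ell>0$ such that $F$ is $b$-flat on $(0,\ell]$. Then $F$ is $k$-rectifiable.*

The idea is that a purely unrectifiable subset has steep secants at almost every point. After the normal directions are stretched by a factor $K$, each steep secant produces a ball of density $O(1/K)$. The packing bound, however, is independent of $K$.

*Proof.* By Corollary 2.4, there is $A<\infty$ such that

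$$\mathcal H^k(F\cap\overline D_R(x))\le AR^k\qquad\text{for all }x\text{ and }R.\tag{3.1}$$

If $k=0$, then $F$ is finite, so assume $k\ge1$. By [Ma, Theorem 15.6], it suffices to show that every purely $k$-unrectifiable Borel set $E\subset F$ is $\mathcal H^k$-null. A set of finite $\mathcal H^k$-measure has positive upper $k$-density at almost all of its points [Ma, Theorem 6.2]. So it suffices to show that $E$ has density zero at every $p\in E$.

Fix $K\ge2$, and choose $\ell_0$ so that $F$ is $\frac1{4K}$-flat on $(0,\ell_0]$. Taking $R=\rho$ in (2.1) gives

$$
\operatorname{dist}(x',L_{x,\rho})\le\frac\rho{4K}\qquad\text{for }x,x'\in F,\quad|x'-x|\le\rho\le\ell_0 .\tag{3.2}
$$

*Step 1: stretching.* Fix $p\in E$ and $\ell\le\ell_0$, and put $E'=E\cap\overline D_{\ell/4}(p)$. Let $\pi$ and $\pi^\perp$ be the orthogonal projections onto the tangent and normal spaces of $L_{p,\ell}$. Set

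$$T=\pi+K\pi^\perp .$$

Since $|q|\le|Tq|\le K|q|$ for all $q$, the planes $TL_{x,\rho}$ and the same functions $w_x$ show that $TE'$ is $1$-flat on $(0,\ell]$. By (3.2),

$$\operatorname{diam}TE'\le\frac\ell2+K\cdot\frac\ell{2K}=\ell .$$

*Step 2: steep secants.* For $\mathcal H^k$-a.e. $x\in E'$ there is $y\in E'$ with

$$|\pi^\perp(y-x)|>\tfrac12|y-x|.\tag{3.3}$$

Indeed, any two points $x,x'$ for which no such $y$ exists satisfy $|\pi(x-x')|\ge\frac12|x-x'|$. The exceptional points therefore lie on a Lipschitz graph. They form a null set because $E$ is purely unrectifiable.

For each remaining $x$, choose such a $y$ and put $\rho_x=|y-x|\in(0,\ell]$.

*Step 3: a steep secant gives an ellipsoid of small mass.* We claim that

$$
\mathcal H^k\{x'\in F:\ |Tx'-Tx|\le\rho_x\}\le\frac{CA}K\,\rho_x^k .\tag{3.4}
$$

Write $\rho=\rho_x$. Let $a$ be the unit vector in the direction of $\pi^\perp(y-x)$. Let $V$ be the linear subspace parallel to $L_{x,\rho}$, and let $a'$ be the orthogonal projection of $a$ onto $V$. By (3.2), every $x'\in F\cap\overline D_\rho(x)$ satisfies

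$$|(a-a')\cdot(x'-x)|\le\operatorname{dist}(x'-x,V)\le\frac\rho{2K}.\tag{3.5}$$

Taking $x'=y$ and using (3.3), we find $|a'|\ge\frac12-\frac1{2K}\ge\frac14$.

Now let $x'$ belong to the set in (3.4). Then $|x'-x|\le\rho$ and $|a\cdot(x'-x)|\le\rho/K$. By (3.5), the component of $x'-x$ along the unit vector $a'/|a'|\in V$ has length at most $6\rho/K$. Its component in $V^\perp$ has length at most $\rho/(2K)$.

The set in (3.4) thus lies in a box with $k-1$ sides of length $2\rho$ and all other sides of length $12\rho/K$. This box is covered by $CK^{k-1}$ balls of radius $\rho/K$. Hence (3.1) gives (3.4).

*Step 4: conclusion.* Apply the $5r$-covering lemma to the balls $\overline D_{\rho_x/5}(Tx)$. We obtain countably many points $x_i$ such that the balls $\overline D_{\rho_{x_i}/5}(Tx_i)$ are disjoint and the corresponding sets in (3.4) cover almost all of $E'$.

Theorem 2.3 applies to $TE'$ with $b=1$ and $r_i=\rho_{x_i}/40$. Therefore

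$$
\mathcal H^k\big(E\cap\overline D_{\ell/4}(p)\big)\le\frac{CA}K\sum_i\rho_{x_i}^k\le\frac{CA}K\,\ell^k .
$$

Here $C$ and $A$ do not depend on $K$ or $\ell$. Letting $\ell\to0$ and then $K\to\infty$ shows that $E$ has density zero at $p$. ∎

## 4. The strata are flat

Let $u$ be as in Theorem A, and let $0\le k<n$. Put

$$
m=n-2s\in(0,n),\qquad d\nu=z^{1-2s}\,dy\,dz,\qquad
\Theta_v(x,\rho)=\rho^{-m}\int_{B^+_\rho(x)}|\nabla v^e|^2\,d\nu .
$$

### 4.1. Standard facts

We use two linear estimates, with $C=C(n,s)$:

$$
\Theta_v(x,\rho)\le C\rho^{-m}\mathcal E_s(v,D_{2\rho}(x))\qquad\text{if }v\in\widehat H^s(D_{3\rho}(x)),\tag{4.1}
$$

$$
\rho^{-m}\mathcal E_s(v,D_\rho)\le C\big(1+\Theta_v(0,2\rho)\big)\qquad\text{if }|v|\le1.\tag{4.2}
$$

The first is [MPS, Lemma 2.9]. For the second, scale to $\rho=1$ and take a cutoff $\chi$ supported in $B_2$ and equal to $1$ on $B_{3/2}$. Apply the trace theorem $H^1(\mathbb R^{n+1}_+,\nu)\to H^s(\mathbb R^n)$ to $\chi v^e$. The remaining interaction, between $D_1$ and $\mathbb R^n\setminus D_{3/2}$, is bounded because $|v|\le1$.

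The monotonicity formula [MPS] states that, for $0<\rho<R<10-|x|$,

$$
\Theta_u(x,R)-\Theta_u(x,\rho)=2\int_{B^+_R(x)\setminus B^+_\rho(x)}\frac{|(\xi-x)\cdot\nabla u^e|^2}{|\xi-x|^{m+2}}\,d\nu .\tag{4.3}
$$

Define

$$W(x,\rho)=\int_{B^+_\rho(x)}\frac{|(\xi-x)\cdot\nabla u^e|^2}{|\xi-x|^{m+2}}\,d\nu .$$

By (4.1) and (4.3), there is $\Lambda_0=C(n,s)\Lambda$ such that

$$\Theta_u(x,\rho)\le\Lambda_0,\qquad W(x,\rho)\le\Lambda_0\qquad(x\in\overline D_3,\ \rho\le2).\tag{4.4}$$

In particular, $W(x,\rho)\downarrow0$ as $\rho\downarrow0$ for each $x\in\overline D_3$.

### 4.2. The approximating planes

Let $\lambda_1(p,\rho)\le\dots\le\lambda_n(p,\rho)$ be the eigenvalues of the quadratic form

$$Q_{p,\rho}(q)=\rho^{-m}\int_{B^+_\rho(p)}|q\cdot\nabla u^e|^2\,d\nu,\qquad q\in\mathbb R^n .$$

They are continuous in $p$. Inclusion of half-balls gives

$$\lambda_j(p,\rho)\ge\sigma^m\lambda_j(p,\sigma\rho)\qquad(0<\sigma\le1).\tag{4.5}$$

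For $0<\delta<1$ and $r\ge0$, define the compact set

$$N^k_{\delta,r}=\{p\in\overline D_3:\ \lambda_{k+1}(p,\rho)\ge\delta\text{ whenever }r<\rho\le1\}.$$

**Lemma 4.1.** *Let $S\subset N^k_{\delta,r}$, $r<\ell\le1$ and $b>0$. If*

$$2^{n+2}\sup_{x\in S}W(x,2\ell)\le\delta b^2,$$

*then $S$ is $b$-flat on $(r,\ell]$.*

*Proof.* Fix $p\in S$ and $\rho\in(r,\ell]$. The function

$$G(x)=\rho^{-m}\int_{B^+_\rho(p)}|(\xi-x)\cdot\nabla u^e|^2\,d\nu,\qquad x\in\mathbb R^n,$$

is a nonnegative quadratic polynomial with quadratic part $Q_{p,\rho}$. It therefore attains its minimum at some point $x_*$. Let $L_{p,\rho}$ be the plane through $x_*$ parallel to the first $k$ eigenvectors of $Q_{p,\rho}$. Then

$$G(x)=G(x_*)+Q_{p,\rho}(x-x_*)\ge\delta\operatorname{dist}(x,L_{p,\rho})^2\qquad\text{for all }x\in\mathbb R^n .$$

For $x\in S$, set

$$w_x(R)=\frac{R^{-m-2}}{\delta b^2}\int_{B^+_{2\min\{R,\ell\}}(x)}|(\xi-x)\cdot\nabla u^e|^2\,d\nu .$$

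On the domain of integration, $R\ge|\xi-x|/2$. This and Tonelli's theorem give

$$
w_x(R)\le\frac{2^{m+2}W(x,2\ell)}{\delta b^2}\le1,\qquad
\int_0^\infty w_x(R)\frac{dR}R=\frac{2^{m+2}W(x,2\ell)}{(m+2)\,\delta b^2}\le1 .
$$

If $|x-p|\le\ell$ and $R\ge\max\{\rho,|x-p|\}$, then $B^+_\rho(p)\subset B^+_{2\min\{R,\ell\}}(x)$. Hence

$$G(x)\le\delta b^2R^2(R/\rho)^m\,w_x(R).$$

Since $m<n$, this proves (2.1). ∎

By (4.4), the whole set $N^k_{\delta,r}$ is $b$-flat on $(r,1]$ for $0\le r<1$, with $b=b(n,s,\Lambda,\delta)\ge1$. Corollary 2.4 therefore gives, with $C=C(n,s,\Lambda,\delta)$,

$$\operatorname{Vol}\big(D_r(N^k_{\delta,r/\delta})\big)\le Cr^{n-k}\qquad(0<r\le1),\tag{4.6}$$

$$\mathcal H^k\big(N^k_{\delta,0}\cap\overline D_r(x)\big)\le Cr^k\qquad(x\in\mathbb R^n,\ r>0).\tag{4.7}$$

For (4.6), take $\rho=2r/\delta$ in Corollary 2.4(a) if $r\le\delta/2$. For larger $r$ the bound is trivial.

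### 4.3. Comparison with the strata

**Lemma 4.2.** *Suppose that $|v_i|\le1$, that $\sup_i\Theta_{v_i}(0,2)<\infty$, and that $v_i\to v$ weakly-$*$ in $L^\infty(\mathbb R^n)$.*

(a) *We have $\nabla v_i^e\to\nabla v^e$ pointwise in $\mathbb R^{n+1}_+$, $v_i^e\to v^e$ in $L^{\gamma_0}(B^+_1)$, and $v\in\widehat H^s(D_1)$.*

(b) *Let $q\in\mathbb R^n$. If $q\cdot\nabla v^e$ or $(\xi-q)\cdot\nabla v^e$ vanishes on a nonempty open set, then it vanishes identically.*

(c) *If $q\cdot\nabla v^e\equiv0$ for all $q$ in a subspace $V$, then $v$ is invariant under translations in $V$. If also $\xi\cdot\nabla v^e\equiv0$, then $v$ is $(\dim V)$-symmetric with respect to $V$.*

*Proof.* For fixed $\xi$, the extension kernel and its $\xi$-gradient lie in $L^1(\mathbb R^n)$. This gives pointwise convergence of $v_i^e$ and $\nabla v_i^e$. The rest of (a) follows from dominated convergence, Fatou's lemma and (4.2).

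Part (b) holds because $v^e$ solves $\operatorname{div}(z^{1-2s}\nabla v^e)=0$, and so is real analytic in the open half-space.

For (c), note that $v^e$ has the stated invariances. They pass to the representative of $v$ that equals $\lim_{z\to0}v^e(y,z)$ where this limit exists and is $0$ elsewhere. ∎

**Lemma 4.3.** *There is $\delta=\delta(n,d,s,\Lambda,\varepsilon)\in(0,1)$ such that*

$$S^k_{\varepsilon,r}\cap\overline D_3\subset N^k_{\delta,r/\delta}\qquad\text{for all }r>0 .$$

*Consequently, $S^k_\varepsilon\cap\overline D_3\subset N^k_{\delta,0}$.*

*Proof.* We first claim that there is $\eta=\eta(n,d,s,\Lambda,\varepsilon)\in(0,1)$ with the following property. If $p\in\overline D_3$, $\rho\le1$ and

$$\lambda_{k+1}(p,\rho)<\eta,\qquad\Theta_u(p,\rho)-\Theta_u(p,\rho/2)<\eta,$$

then $u$ is $(k+1,\varepsilon)$-symmetric on $D_\rho(p)$.

Otherwise, take counterexamples $u_i,p_i,\rho_i$ with $\eta=1/i$, and put $v_i=(u_i)_{p_i,\rho_i}$. Along a subsequence, $v_i\to v$ weakly-$*$, and the first $k+1$ orthonormal eigenvectors converge to a basis of a subspace $V$. Lemma 4.2 applies by (4.4).

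By Fatou's lemma and (4.3), we have $q\cdot\nabla v^e=0$ on $B^+_1$ for all $q\in V$, and $\xi\cdot\nabla v^e=0$ on $B_1^+\setminus B^+_{1/2}$. So $v\in\widehat H^s(D_1)$ is $(k+1)$-symmetric. Since $v_i^e\to v^e$ in $L^{\gamma_0}(B_1^+)$, this is a contradiction, and the claim follows.

Now fix an integer $J>\Lambda_0/\eta$ and put $\delta=2^{-Jn}\eta$. Let $p\in S^k_{\varepsilon,r}\cap\overline D_3$ and $r/\delta<\rho\le1$. The radii $2^{-j}\rho$, for $1\le j\le J$, lie in $[r,1)$. By (4.4), one of them, say $\rho'$, satisfies

$$\Theta_u(p,\rho')-\Theta_u(p,\rho'/2)<\eta .$$

The claim forces $\lambda_{k+1}(p,\rho')\ge\eta$. By (4.5), $\lambda_{k+1}(p,\rho)\ge2^{-Jm}\eta\ge\delta$. ∎

## 5. Proof of Theorem A

If $k=n$, assertions 1–3 are trivial. Assertion 4 holds because tangent maps at Lebesgue points are constant. So let $k<n$, and take $\delta$ from Lemma 4.3.

**Assertions 1 and 2.** These involve only points of the strata that lie in $D_3$. They follow from Lemma 4.3, (4.6) and (4.7).

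For assertions 3 and 4, it suffices to treat $S^k_\varepsilon\cap\overline D_3$. Indeed, $S^k=\bigcup_jS^k_{1/j}$. Moreover, for $x_0\in D_{10}$ and small $\sigma>0$, the map $u_{x_0,\sigma}$ is stationary with finite energy in $D_{10}$. The rescaling sends $S^k_\varepsilon(u)\cap D_\sigma(x_0)$ into $S^k_\varepsilon(u_{x_0,\sigma})\cap D_1$, and countably many such balls cover $D_{10}$.

**Assertion 3.** The compact set $N^k_{\delta,0}$ contains $S^k_\varepsilon\cap\overline D_3$ and has finite $\mathcal H^k$-measure. On it, the Borel functions $W(\cdot,1/j)$ decrease to $0$. By Egorov's theorem and inner regularity, $N^k_{\delta,0}$ is the union of a null set and countably many compact sets $F$ satisfying

$$\lim_{\rho\to0}\ \sup_{x\in F}W(x,\rho)=0.\tag{5.1}$$

By Lemma 4.1, each such $F$ satisfies the hypothesis of Theorem 3.1. Hence it is $k$-rectifiable.

**Assertion 4.** Fix one of these sets $F$. It is rectifiable and has finite measure, so it has an approximate tangent space at $\mathcal H^k$-a.e. $x\in F$ [Si, §11]. This means that there is a $k$-dimensional subspace $V$ such that, as $\rho\to0$, the restriction of $\mathcal H^k$ to $(F-x)/\rho$ converges weakly to the restriction of $\mathcal H^k$ to $V$. For $k=0$, take $V=\{0\}$.

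Fix such an $x$. Let $\varphi$ be any tangent map at $x$, say the limit of $v_i=u_{x,\rho_i}$. Given $q\in V$, the weak convergence of measures provides points $x_i\in F$ with $q_i=(x_i-x)/\rho_i\to q$. By scaling and (5.1),

$$\int_{B^+_1(q_i)}|(\xi-q_i)\cdot\nabla v_i^e|^2\,d\nu\le W(x_i,\rho_i)\longrightarrow0 .$$

Fatou's lemma and Lemma 4.2 give $(\xi-q)\cdot\nabla\varphi^e\equiv0$ for every $q\in V$. Taking $q=0$ and subtracting, we obtain $\xi\cdot\nabla\varphi^e\equiv0$ and $q\cdot\nabla\varphi^e\equiv0$. Thus $\varphi$ is $k$-symmetric with respect to $V$.

For uniqueness, suppose in addition that $x\in S^k_\varepsilon$. Tangent maps exist by weak-$*$ compactness. If one of them were also $k$-symmetric with respect to some $V'\ne V$, it would be invariant along $V+V'$, and hence $(k+1)$-symmetric. By Lemma 4.2(a), $u$ would then be $(k+1,\varepsilon)$-symmetric on $D_{\rho_i}(x)$ for large $i$. This contradicts $x\in S^k_\varepsilon$. ∎

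## 6. Proof of Theorem B

Call a sphere-valued map *admissible* if it is stationary $s$-harmonic when $s>1/2$, and minimizing when $s<1/2$. We use three results of [MPS].

- **(R1) Small-energy regularity** [MPS, Theorem 5.1]. There are $\varepsilon_1,\kappa\in(0,1)$, depending only on $n,d,s$, such that for $x\in D_1$ and $\rho\le1$, the bound $\Theta_u(x,\rho)\le\varepsilon_1$ implies $r_u(x)\ge\kappa\rho$.
- **(R2) Compactness** [MPS, §7]. Suppose that the maps $v_i$ are admissible in $D_4$, have bounded energy there, and converge a.e. in $\mathbb R^n$ to $v$. Then $v$ is admissible in $D_4$, and $\nabla v_i^e\to\nabla v^e$ in $L^2(B_1^+,\nu)$.
- **(R3) Partial regularity** [MPS, Theorems 1.2 and 1.3]. The singular set of an admissible map, meaning the set of points near which it is not continuous, has Hausdorff dimension at most $n-2$. The map is smooth outside this set.

**Lemma 6.1.** *There is $\eta=\eta(n,d,s,\Lambda)\in(0,1)$ with the following property. If $u$ is as in Theorem B, $p\in D_1$, $\rho\le\eta$ and $\lambda_{n-1}(p,\rho)<\eta$, then $\Theta_u(p,\eta\rho)\le\varepsilon_1$.*

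*Proof.* Otherwise, take counterexamples with $\eta=1/i$, and put $v_i=(u_i)_{p_i,\rho_i}$. Since $\rho_i\to0$, (4.2) and (4.4) give $\limsup_i\mathcal E_s(v_i,D_R)<\infty$ for every $R$. By the compact embedding $H^s(D_R)\subset L^2(D_R)$, a subsequence converges a.e. in $\mathbb R^n$ to a map $v$.

By (R2) and monotonicity, $v$ is admissible in $D_4$ and

$$\Theta_v(0,\sigma)=\lim_i\Theta_{v_i}(0,\sigma)\ge\varepsilon_1\qquad(0<\sigma\le1).\tag{6.1}$$

As in the proof of Lemma 4.3, $v$ is invariant under translations in an $(n-1)$-dimensional subspace $V$. If $0$ were singular, all of $V\cap D_4$ would be singular, contrary to (R3). So $v$ is smooth near $0$.

Since $v$ is also bounded, $\mathcal E_s(v,D_{2\sigma})=O(\sigma^n)$ as $\sigma\to0$. Then (4.1) gives $\Theta_v(0,\sigma)=O(\sigma^{2s})$, contradicting (6.1). ∎

Put $\delta=\kappa\eta^{n+1}$. Suppose that $p\in D_1$, $r_u(p)<r$ and $r/\delta<\rho\le1$. Then $r_u(p)<\kappa\eta^2\rho$, so (R1) gives $\Theta_u(p,\eta^2\rho)>\varepsilon_1$. Lemma 6.1 at radius $\eta\rho$ gives $\lambda_{n-1}(p,\eta\rho)\ge\eta$. By (4.5), $\lambda_{n-1}(p,\rho)\ge\eta^{m+1}\ge\delta$. Thus

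$$\{p\in D_1:\ r_u(p)<r\}\subset N^{n-2}_{\delta,r/\delta}.$$

By (4.6), this set has volume at most $Cr^2$. By the definition of $r_u$, it contains $\{p\in D_1:|\nabla u(p)|>1/r\}$. This proves the stated inequalities.

Finally, the singular set is relatively closed and $\mathcal H^{n-1}$-null, so almost every line parallel to a coordinate axis misses it. The pointwise gradient, which is integrable by the bound just proved, is therefore the distributional gradient. Hence $\nabla u\in L^{2,\infty}(D_1)$. ∎

## References

[AT] J. Azzam and X. Tolsa, *Characterization of $n$-rectifiability in terms of Jones' square function: Part II*, Geom. Funct. Anal. 25 (2015), 1371–1412.

[CN] J. Cheeger and A. Naber, *Quantitative stratification and the regularity of harmonic maps and minimal currents*, Comm. Pure Appl. Math. 66 (2013), 965–990.

[DGPR] G. De Philippis, L. Gennaioli, A. Pigati and F. Rindler, *Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael–Simon inequality*, arXiv:2609.34573.

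[ENV] N. Edelen, A. Naber and D. Valtorta, *Quantitative Reifenberg theorem for measures*, arXiv:1612.08052.

[HXZ1] Y. He, C.-L. Xiang and G.-F. Zheng, *A global regularity theory for sphere-valued fractional harmonic maps*, arXiv:2409.02442.

[HXZ2] Y. He, C.-L. Xiang and G.-F. Zheng, *Optimal first order global regularity for fractional harmonic maps into spheres*, arXiv:2611.19817.

[Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[Mi] M. Miśkiewicz, *Discrete Reifenberg-type theorem*, Ann. Acad. Sci. Fenn. Math. 43 (2018); arXiv:1612.02461.

[MPS] V. Millot, M. Pegon and A. Schikorra, *Partial regularity for fractional harmonic maps into spheres*, Arch. Ration. Mech. Anal. 242 (2021), 747–825.

[NV1] A. Naber and D. Valtorta, *Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps*, Ann. of Math. 185 (2017), 131–227.

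[NV2] A. Naber and D. Valtorta, *Stratification for the singular set of approximate harmonic maps*, Math. Z. 290 (2018), 1415–1455.

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[St] A. J. Stam, *Some inequalities satisfied by the quantities of information of Fisher and Shannon*, Information and Control 2 (1959), 101–112.

[Vi] C. Villani, *A short proof of the "concavity of entropy power"*, IEEE Trans. Inform. Theory 46 (2000), 1695–1696.

[WV] Y. Wu and S. Verdú, *MMSE dimension*, IEEE Trans. Inform. Theory 57 (2011), 4857–4879.
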